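# Three-Loop Light-Quark Corrections to Heavy-Quark Pair Production in Quark-Antiquark Annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the three-loop QCD corrections with two closed light-quark loops to $q\bar q\to Q\bar Q$, for all color structures and with exact dependence on the heavy-quark mass. They follow from a formula that gives the complete mass dependence of the $N_l^{L-1}$ term at every loop order $L$. The massive amplitude is expressed through the massless one, hypergeometric functions and finite integrals. At three loops the massless amplitude is known, and the remaining integrals are at most two-fold and converge throughout the physical region. We check the result analytically against the two-loop threshold expansion and the three-loop chromomagnetic anomalous dimension.

## 1. Introduction

Top-quark pairs are produced at the LHC in such numbers that the precision of many studies is limited by the theoretical prediction. The cross section is known at next-to-next-to-leading order in QCD [1]. The next order requires three-loop four-point amplitudes with a massive quark.

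The two-loop amplitude for $q\bar q\to t\bar t$ was first obtained for a small mass [2] and then numerically for any mass [3]. Bonciani, Ferroglia, Gehrmann, Maître and Studerus calculated its fermionic part analytically [4]. The planar [5] and complete [6] analytic results followed. Both partonic channels are now available at two loops through $\mathcal O(\varepsilon^2)$ [7].

At three loops one knows the massless four-quark amplitude [8], the color-singlet massive form factors [9], and planar master integrals with one massive line [10]. Terms with a maximal number of light-quark loops are known to all orders for the color-singlet form factors [11] and, at vanishing momentum transfer, for the chromomagnetic moment [12]. To our knowledge, the mass dependence of the three-loop amplitude has not been published beyond the trivial products of vacuum polarizations.

In this paper we extend the light-quark coefficients $D_l$ and $E_l$ of [4] to three loops, and their mass dependence to all loops. The main difficulty lies in the leading-color coefficient. It contains a light-quark triangle joined to the massive line by two dressed gluons, at arbitrary momentum transfer. We evaluate the Mellin transform of this diagram explicitly through three loops.

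We use the standard treatment of quark-loop chains [13] and the Ward identities of the pinch technique [14]. Relating the massive to the massless amplitude is the idea of [15], where power corrections in the mass are dropped. Here all of them are kept.

Section 2 fixes the notation. Sections 3 and 4 contain the calculation and the renormalization, and Section 5 the results and checks. The integrals over the quark triangle are evaluated in the appendix.

## 2. Notation and Conventions

We consider $q(p_1)+\bar q(p_2)\to Q(p_3)+\bar Q(p_4)$ in $d=4-2\varepsilon$ dimensions, with pole mass $m$, $N_c$ colors and $N_l$ massless flavors. Closed heavy-quark loops are omitted. We set

$$q=p_1+p_2,\quad p=\tfrac12(p_1-p_2),\quad P=\tfrac12(p_3-p_4),\quad T=2p_1\!\cdot\! p_3,\quad U=2p_1\!\cdot\! p_4,$$

$$s=q^2=T+U,\qquad Q^2=-s-i0,\qquad \lambda=\frac{m^2}{Q^2},\qquad p_\perp^2=\frac{TU}{s}-m^2 .$$

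Let $\mathcal A(m)$ be the interference of the amplitude with the Born amplitude, summed over spins and colors. The quantity considered in [4] is twice the real part of its two-loop term. The Born term $\mathcal A_B$ is proportional to

$$n(m)=(1-\varepsilon)s-2p_\perp^2 .$$

Setting $m=0$ always means doing so at fixed $s$ and $T$.

With the bare coupling $a_0=g_0^2/(4\pi)^{d/2}$, a chain of quark loops divides a Landau-gauge gluon propagator of virtuality $K=-k^2$ by

$$J(K)=1+\Pi(K),\qquad \Pi(K)=4a_0N_l\,\Gamma(\varepsilon)B(2-\varepsilon,2-\varepsilon)K^{-\varepsilon}.$$

We expand at fixed $a_0N_l$:

$$\mathcal A(m)=\mathcal A_{\rm LO}(m)\left[1+\kappa(m)+\mathcal O(N_l^{-2})\right].$$

Here $\mathcal A_{\rm LO}$ is the Born term with a dressed gluon, and $\kappa$ collects the $N_l^{L-1}$ terms. To this order,

$$\mathcal A(m)=\frac{n(m)}{n(0)}\,\mathcal A(0)+\mathcal A_{\rm LO}(m)\,\Delta,\qquad \Delta=\kappa(m)-\kappa(0). \tag{1}$$

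Our task is to find $\Delta$.

Mellin integrals include a factor $1/(2\pi i)$. A subscript gives the real part of a straight contour. Without one, the contour separates left from right poles unless stated otherwise.

## 3. Calculation

A dressed gluon counts as $1/N_l$. A gluon self-coupling, or a quark loop outside a chain, counts as $N_l$. Hence $\kappa$ consists of the next-to-leading gluon self-energy, the heavy-quark wave-function factor, one-loop corrections to the two quark vertices, and the two boxes. All gluons are dressed, and the three-gluon vertex includes the quark triangle.

The self-energy and the light-quark vertex do not depend on $m$ and cancel in $\Delta$.

A gluon momentum contracted with the heavy line cancels the heavy propagator. In the boxes, the longitudinal part of a gluon propagator cancels the light one too. The remaining integral depends only on $q$ and multiplies the Born spin structure, or it is scaleless. All such terms cancel in $\Delta$. We therefore use $g^{\mu\nu}/(KJ(K))$ for the dressed propagators, and keep only the transverse part of the three-gluon vertex.

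We write vertex corrections as $\bar u\,[V\gamma^\mu-F_2P^\mu/m]\,v$. They contribute $V+2p_\perp^2F_2/n(m)$ to $\kappa$.

After Feynman parametrization, a product of two shifted loop momenta becomes $g^{\mu\nu}L_2$. If the scalar integrand is $\Gamma(\sigma)F^{-\sigma}$, then $L_2\,\Gamma(\sigma)F^{-\sigma}\to-\frac12\Gamma(\sigma-1)F^{1-\sigma}$.

### 3.1 Diagrams with one dressed gluon

These diagrams also occur in the color-singlet form factor [11]. Insert $(m^2/K)^\eta$ on the gluon line and put $e=\eta+\varepsilon$. Assign the parameters $1-\rho$ to the gluon and $\rho y$, $\rho(1-y)$ to the quarks. With $M^2=m^2+Q^2y(1-y)$, the denominator is $F=\rho^2M^2$ and the numerator is

$$\gamma^\mu\left[-2(s-2m^2)(1-\rho)-4\rho m^2+(d-2)\rho^2M^2+(d-2)^2L_2\right]+4m\rho\,[1-(1-\varepsilon)\rho]\,P^\mu .$$

Define

$$b_k=\frac{\Gamma(k-2e)}{\Gamma(k+1+\eta-2e)},\qquad j_\nu={}_2F_1\!\left(1,\nu;\tfrac32;-\tfrac1{4\lambda}\right),\qquad j^0_\nu=\lambda^\nu B(1-\nu,1-\nu).$$

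In units of $a_0m^{-2\varepsilon}$, and without color factors, integration gives

$$
\begin{aligned}
V^{\rm ab}(m)-V^{\rm ab}(0)=\Gamma(1+e)\Big\{&-\tfrac2\lambda(b_0-b_1)(j_{1+e}-j^0_{1+e})+4(2b_1-b_0)\,j_{1+e}\\
&+\tfrac2e(1-\varepsilon)(1-\varepsilon-e)\,b_2\,(j_e-j^0_e)\Big\},\\
F_2^{\rm ab}=4\Gamma(1+e)&\left[b_1-(1-\varepsilon)b_2\right]j_{1+e},\\
\delta Z=\Gamma(1+e)&\left[4(b_0-b_1)-\tfrac2e(1-\varepsilon)(1-\varepsilon+e)\,b_2\right].
\end{aligned}\tag{2}
$$

The wave-function term $\delta Z$ equals $F_2^{\rm ab}-V^{\rm ab}$ at $s=0$. Its color factor is $C_F$, and that of the vertex is $-1/(2N_c)$.

### 3.2 The three-gluon vertex

Let the gluons joined to the heavy line carry $k_{1,2}=q/2\pm k$. Put $K_{1,2}=-k_{1,2}^2$ and $K_3=Q^2$. The transverse part of the vertex is

$$A_3\,g^{\alpha\beta}k^\mu+A_1\,g^{\beta\mu}q^\alpha-A_2\,g^{\mu\alpha}q^\beta+A_4\,q^\alpha q^\beta k^\mu ,$$

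with $A_{1,2,3}=1$ and $A_4=0$ at tree level. The quark triangle has been calculated in several forms [16]. The following one suits our purpose.

Let $\mathcal D=\alpha_2\alpha_3K_1+\alpha_1\alpha_3K_2+\alpha_1\alpha_2K_3$ on the unit simplex, and let $B_0(K)=\Gamma(\varepsilon)B(1-\varepsilon,1-\varepsilon)K^{-\varepsilon}$. Expanding the logarithm of the squared Dirac operator to third order gives

$$A_3=1+\frac{a_0N_l}{2}\Big\{B_0(K_1)+B_0(K_2)-\int\! d\alpha\Big[4\alpha_3\Gamma(\varepsilon)\mathcal D^{-\varepsilon}+\Gamma(1+\varepsilon)\frac{K_3-\alpha_3(K_3-K_1-K_2)}{\mathcal D^{1+\varepsilon}}\Big]\Big\}.$$

The last term in square brackets is $-\Gamma(\varepsilon)(\partial_{\alpha_1}+\partial_{\alpha_2})\mathcal D^{-\varepsilon}$. When it is integrated by parts, its boundary terms cancel the two $B_0$. Thus, for $i=1,2,3$, and with $A_4$ read off from the same trace,

$$A_i=1+2a_0N_l\Gamma(\varepsilon)\!\int\! d\alpha\,(1-\varepsilon-\alpha_i)\mathcal D^{-\varepsilon},\qquad A_4=-4a_0N_l\Gamma(1+\varepsilon)\!\int\! d\alpha\,\frac{\alpha_1\alpha_2\alpha_3}{\mathcal D^{1+\varepsilon}} . \tag{3}$$

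At $K_1=0$ this reproduces the Ward identity

$$A_1=\frac{K_3J(K_3)-K_2J(K_2)}{K_3-K_2}. \tag{4}$$

Splitting $\mathcal D$ with two Mellin integrals gives

$$\begin{Bmatrix}A_i-1\\ sA_4\end{Bmatrix}=\frac{2a_0N_l}{\Gamma(4-2\varepsilon)}\int\! dy_1dy_2\prod_{j=1}^3\frac{\Gamma(y_j)\Gamma(1-\varepsilon+y_j)}{K_j^{y_j}}\begin{Bmatrix}2(1-\varepsilon)^2-y_i\\ 2y_3(1-\varepsilon+y_3)\end{Bmatrix}, \tag{5}$$

where $y_1+y_2+y_3=\varepsilon$.

### 3.3 The non-abelian vertex

Let $H=(P-k)^2-m^2$, and define

$$X=A_3+\frac{sA_4}{d-2},\qquad Y=A_3-A_1-A_2 .$$

We apply the Dirac equation and drop the mass-independent terms described above. The vertex correction becomes

$$N_ca_0\int\!\frac{d^dk}{i\pi^{d/2}}\,\frac{\bar u\big[(2mA_3+(d-2)X\not\! k)\,k^\mu-2(A_1+A_2)P^\mu\!\not\! k-(K_2A_1+K_1A_2)\gamma^\mu\big]v}{K_1K_2\,J(K_1)J(K_2)\,H}.$$

Replace $1/J(K_i)$ by $(Q^2/K_i)^{\eta_i}$ and insert (5). The gluon denominators then have the powers $1+v_i$. We write

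$$v_i=\eta_i+y_i,\qquad v=v_1+v_2,\qquad \eta=\eta_1+\eta_2,$$

with $y_i=0$ for the tree vertex.

Let $x_1,x_2,\rho$ be the Feynman parameters of the two gluons and the heavy quark. The loop momentum is shifted by $\rho P+\frac12(x_2-x_1)q$, and $F=Q^2x_1x_2+\rho^2M^2$ with $M=m$. Every term is of the form

$$\int\! dx\,x_1^{v_1}x_2^{v_2}\rho^k\,\frac{\Gamma(\sigma)}{F^{\sigma}}=\int\! dz\,\frac{(M^2)^z}{(Q^2)^{\sigma+z}}\,\frac{\Gamma(-z)\Gamma(\sigma+z)\Gamma(1+k+2z)\prod_{i=1}^2\Gamma(1+v_i-\sigma-z)}{\Gamma(3+k+v-2\sigma)}. \tag{6}$$

With

$$H_k=\frac{\Gamma(z+v+\varepsilon)\,\Gamma(1-\varepsilon-z-v_1)\,\Gamma(1-\varepsilon-z-v_2)}{\Gamma(1+v_1)\,\Gamma(1+v_2)\,\Gamma(k-v-2\varepsilon)},$$

we obtain, in units of $N_ca_0Q^{-2\varepsilon}$,

$$
\begin{aligned}
V&=\int\! dz\,\lambda^z\Gamma(-z)\Gamma(1+2z)\Big\{(1-\varepsilon)H_3X-H_2\Big[\frac{v_2A_1}{z+v_1+\varepsilon}+\frac{v_1A_2}{z+v_2+\varepsilon}\Big]\Big\},\\
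F_2&=-\int_{1/4}\! dz\,\lambda^z\Gamma(-z)\Gamma(1+2z)\big\{2z(1-\varepsilon)H_3X+H_2Y\big\}.
\end{aligned}\tag{7}
$$

In $F_2$ we have shifted $z$ by one unit. The functions $X$, $Y$, $A_i$ stand for their Mellin representations.

Now move the contour of $V$ to ${\rm Re}\,z=1/4$. The pole of $\Gamma(-z)$ at zero gives the massless vertex, which cancels in $\Delta$. The only other poles crossed are at $z=-\varepsilon-\eta_i$. They come from $y_i=0$ in the square bracket, since the next pole in $y_i$ lies near $-1$.

The residue at $y_1=0$ sets $K_1=0$ in $A_1$. The remaining ratio of Gamma functions is a Beta integral in a variable $x$, with $K_2=(1-x)Q^2$. By (4), the two residues add up to

$$V_{\rm coll}=2N_c\,\mathcal C\left[1+\frac1x\left(\frac{J(Q^2)}{J((1-x)Q^2)}-1\right)\right], \tag{8}$$

where, for an insertion $(m^2/K)^\eta$ on the collinear gluon,

$$\mathcal C[\varphi]=a_0m^{-2\varepsilon}\frac{\Gamma(e)}{\Gamma(1+\eta)}\int_0^1\! dx\,x^{-2e}(1-x)^\eta\,\varphi(x).$$

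### 3.4 The boxes

Relative to the Born term, the direct box has the color factor $N_c/2-1/N_c$. By charge conjugation, the crossed box is the same function with $T\leftrightarrow U$, multiplied by $1/N_c$.

Put $\ell_1=p-k$ and $\ell_3=P-k$, so that $2\ell_1\!\cdot\ell_3=T+\ell_1^2+H$. The direct box contributes to $\kappa$

$$-\frac{a_0Q^2J(Q^2)}{n(m)}\int\!\frac{d^dk}{i\pi^{d/2}}\,\frac{\mathcal N}{K_1K_2\,J(K_1)J(K_2)\,\ell_1^2\,H},$$

where $8s\,\mathcal N$ is the product of the two Dirac traces.

If a gluon is soft, or collinear to a massless leg, the Ward identity gives $\mathcal N=4\ell_1\!\cdot\ell_3\,n(m)$ in any dimension. We therefore write $\mathcal N=4\ell_1\!\cdot\ell_3\,n(m)+\mathcal N_f$. The integral of $\mathcal N_f$ is finite, also for $m=0$, and can be done at $d=4$.

**The finite part.** We decompose the products of Dirac matrices into antisymmetric ones. With $\perp$ denoting components orthogonal to $p_1$ and $p_2$, the traces give

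$$
\begin{aligned}
\mathcal N_f={}&-2\ell_1\!\cdot\ell_3\,n(m)+2T\,\ell_{1\perp}\!\cdot\ell_{3\perp}+4(\ell_{3\perp}\!\cdot P_\perp)\,\ell_1\!\cdot(P-p)-4m^2\ell_{1\perp}\!\cdot P_\perp\\
&+8(\ell_1\!\cdot p)(\ell_3\!\cdot P-m^2)+2(T-U)(k\cdot q)^2/s .
\end{aligned}
$$

Let $x_3$ and $x_4$ be the parameters of the heavy and light quark. The shift is $x_3P+x_4p+\frac12(x_2-x_1)q$, and $F=Q^2x_1x_2+m^2x_3^2+Tx_3x_4$. Then

$$\mathcal N_f\to\Xi\,(2Tx_3x_4-4F-12L_2)+2m^2x_3\big[s(2-x_4)-2p_\perp^2(1+x_3)\big],\qquad \Xi=m^2+\frac{U^2}{s}.$$

Set $x_3=\rho\tau$ and $x_4=\rho\bar\tau$, with $\bar\tau=1-\tau$. Equation (6) applies with $M^2=\tau D_\tau$, where $D_\tau=m^2\tau+T\bar\tau$. Define

$$\mathcal G=\frac{\Gamma(-\varepsilon-\eta_1-z)\,\Gamma(-\varepsilon-\eta_2-z)\,\Gamma(1+\eta+\varepsilon+z)}{\Gamma(1+\eta_1)\,\Gamma(1+\eta_2)\,\Gamma(1-\eta-2\varepsilon)} .$$

At $\varepsilon=0$, the integral of $Q^2\mathcal N_f$ is

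$$
\begin{aligned}
E(m,T)={}&\int_0^1\! d\tau\!\int_{-1/4}\!\! dz\,\Big(\frac{\tau D_\tau}{Q^2}\Big)^{z}\Gamma(-z)\Gamma(1+2z)\,\mathcal G\\
&\times\Big\{\frac{2(1+2z)}{1-\eta}\Big[\Xi(1-2\eta)-z\,\frac{\Xi T\bar\tau-m^2(2p_\perp^2\tau+s\bar\tau)}{D_\tau}\Big]-\frac{4zm^2(s-p_\perp^2)}{D_\tau}\Big\}.
\end{aligned}\tag{9}
$$

**The singular part.** The factor $T+\ell_1^2+H$ produces $T$ times the scalar box, minus a light and a heavy triangle. Call this combination $\mathcal S(m)$. In units of $(Q^2)^{-1-\varepsilon}$, Eq. (6) gives $\int dz\,\lambda^z\Gamma(-z)\Gamma(1+2z)\mathcal G$ for the heavy triangle. For $T$ times the box it gives

$$-(\eta+2\varepsilon)\int\! dz\,\Gamma(1-z)\Gamma(2z)\,\mathcal G\;\frac{T}{(Q^2)^{z}}\int_0^1\! d\tau\,(\tau D_\tau)^{z-1}.$$

We take $\varepsilon<0$ and $0<{\rm Re}\,z<-\varepsilon-\eta_i$. The last factor, including $T/(Q^2)^z$, is a hypergeometric function. By the connection formula it equals $(T/Q^2)^zB(z,z)-\lambda^z/z+h(z)$, where

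$$h(z)=\Big(\frac{T}{Q^2}\Big)^{z}B(z,z)\Big[\Big(1-\frac{m^2}{T}\Big)^{-z}-1\Big]-\frac{\lambda^z}{z}\Big[{}_2F_1\Big(2z,1;1+z;\frac{m^2}{T}\Big)-1\Big].$$

The first of the three terms is the massless box. The residue of the heavy triangle at $z=0$ is the massless triangle. Therefore, on the same contour,

$$\mathcal S(m)-\mathcal S(0)=-\int\! dz\,\Gamma(2z)\,\mathcal G\,\Big[(\eta+2\varepsilon)\Gamma(1-z)\,h(z)+(\eta+2\varepsilon+2z)\Gamma(-z)\,\lambda^z\Big].$$

Since $h(0)=0$, the first term can be moved to ${\rm Re}\,z=-1/4$ without crossing a pole. We move the second term to ${\rm Re}\,z=1/4$, crossing $z=-\varepsilon-\eta_i$. At $\varepsilon=0$, the two shifted integrals, multiplied by $-2$, give

$$S(T)=2\eta\int_{-1/4}\!\! dz\,\Gamma(1-z)\Gamma(2z)\,\mathcal G\,h(z)+2\int_{1/4}\!\! dz\,\lambda^z\,\Gamma(-z)\Gamma(2z)\,(\eta+2z)\,\mathcal G . \tag{10}$$

The residue at $z=-\varepsilon-\eta_1$ is proportional to $B(-2\varepsilon-2\eta_1,\,1+\eta_1-\eta_2)$ and does not depend on $T$. The two color factors add up to $N_c/2$, so the residues of both boxes contribute

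$$-2N_c\,\mathcal C\left[\frac{J(Q^2)}{x\,J((1-x)Q^2)}\right].$$

This cancels the dependence of (8) on the second dressed gluon. The sum is $2N_c\,\mathcal C[1-1/x]$, which in the units of (2) equals

$$-2N_c\,\Gamma(e)\,(b_0-b_1). \tag{11}$$

## 4. Renormalization

The leading-order amplitude has no heavy propagator. Mass renormalization therefore enters only through the on-shell condition in $\delta Z$.

For the $\overline{\rm MS}$ coupling we put $a=\alpha_s(\mu)/4\pi$ and $b=\frac23N_la$. At leading order,

$$a_0=\frac{a\,e^{\gamma\varepsilon}\mu^{2\varepsilon}}{1-b/\varepsilon}.$$

The $1/N_l$ correction to this relation multiplies $\mathcal A_{\rm LO}$ by a mass-independent factor. It is thus contained in the first term of (1).

We introduce

$$\bar a=\frac{a_0}{J(Q^2)}\to\frac{a}{1+b\mathcal L},\qquad \omega=\frac{\varepsilon\,\Pi(Q^2)}{J(Q^2)}\to\frac{b}{1+b\mathcal L},\qquad \mathcal L=\frac53-\ln\frac{Q^2}{\mu^2},$$

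where the arrows denote $\varepsilon\to0$. The exact identity

$$\frac{J(Q^2)}{J(K)}=\Big[1+\omega\,\frac{(Q^2/K)^\varepsilon-1}{\varepsilon}\Big]^{-1}$$

shows that the dressing acts on the indices $\eta_i$ through difference quotients. On a function regular at $\varepsilon=\eta_i=0$, the two chains therefore act in the limit as

$$\mathcal O=\frac{1}{(1+\omega\partial_{\eta_1})(1+\omega\partial_{\eta_2})}\bigg|_{\eta_1=\eta_2=0},$$

expanded in $\omega$. The integrals (9) and (10) are such functions, because their contours stay away from all poles.

In (7) one pinch remains, namely the ultraviolet pole of (5) at $y_1=y_2=0$. We integrate over $y_1$ at fixed $y_3$ and move the $y_3$ contour to the right of $y_3=\varepsilon$. For $A_i$ the residue is

$$\Pi(Q^2)\Big[1-\frac{\varepsilon\,\delta_{i3}}{2(1-\varepsilon)^2}\Big],$$

and for $sA_4$ it is $\varepsilon\Pi(Q^2)/(1-\varepsilon)^2$. The pole combines with the tree vertex into $J(Q^2)$.

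What is left is finite. We denote the remaining integration by

$$\langle\varphi\rangle=\int\! dy_1dy_2\prod_{j=1}^3\Gamma(y_j)\Gamma(1+y_j)\;\varphi,\qquad y_1+y_2+y_3=0,$$

where the $y_3$ contour passes between $0$ and $1$. After division by $J(Q^2)$, the vertex functions act in (7) as

$$A_{1,2}\to1+\omega\langle1-\tfrac12y_{1,2}\rangle,\qquad X\to1+\omega\langle1+\tfrac12y_3^2\rangle,\qquad Y\to-1-\tfrac12\omega-\omega\langle1+y_3\rangle .$$

Terms outside the brackets are evaluated at $y_i=0$. Three integrals are needed, all at $\varepsilon=0$:

$$
\begin{aligned}
I_X&=\big\langle(1+\tfrac12y_3^2)H_3\big\rangle,\qquad I_Y=-\big\langle(1+y_3)H_2\big\rangle,\\
I_A&=-\Big\langle H_2\Big[\frac{(1-\frac12y_1)\,v_2}{z+v_1}+\frac{(1-\frac12y_2)\,v_1}{z+v_2}\Big]\Big\rangle .
\end{aligned}\tag{12}
$$

## 5. Results

### 5.1 All loop orders

Our main result is Eq. (1) with $\Delta=\Delta_1+\Delta_2+\mathcal O(\varepsilon)$.

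The first part contains all poles and is exact in $\varepsilon$. From (2) and (11),

$$
\begin{aligned}
\Delta_1&=a_0m^{-2\varepsilon}\sum_{j\ge0}\big[-\Pi(m^2)\big]^j\,\delta_j,\\
\delta_j&=\Big\{C_F\,\delta Z-2N_c\Gamma(e)(b_0-b_1)-\frac{1}{2N_c}\Big[V^{\rm ab}(m)-V^{\rm ab}(0)+\frac{2p_\perp^2}{n(m)}F_2^{\rm ab}\Big]\Big\}_{\eta=j\varepsilon}.
\end{aligned}\tag{13}
$$

The second part is finite and vanishes for $m\to0$:

$$
\begin{aligned}
\frac{\Delta_2}{\bar a}&=N_c\int_{1/4}\!\! dz\,W\Big[g+\frac{2p_\perp^2}{n(m)}f\Big]+\Big(\frac{N_c}{2}-\frac1{N_c}\Big)R(T)+\frac1{N_c}R(U)\;\equiv\;\sum_{k\ge0}\omega^k\Phi_k,\\
R(T)&=\mathcal O\Big[S(T)-\frac{E(m,T)}{n(m)}+\frac{E(0,T)}{n(0)}\Big].
\end{aligned}\tag{14}
$$

Here $R(U)$ is $R(T)$ with $T\leftrightarrow U$. With $\mathcal G_0=\Gamma(-z)^2\Gamma(1+z)$, the vertex functions are

$$
\begin{aligned}
W&=\lambda^z\,\Gamma(-z)\Gamma(1+2z)\,\mathcal G_0,\\
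\mathcal G_0\,g&=\mathcal O\Big\{\Big[H_3-H_2\Big(\frac{v_2}{z+v_1}+\frac{v_1}{z+v_2}\Big)\Big]_{y=0}+\omega(I_X+I_A)\Big\},\\
\mathcal G_0\,f&=-\mathcal O\Big\{\big[2zH_3-(1+\tfrac12\omega)H_2\big]_{y=0}+\omega(2zI_X+I_Y)\Big\}.
\end{aligned}\tag{15}
$$

The $L$-loop term of $\mathcal A_{\rm LO}\Delta_2/\mathcal A_B$ is

$$a\,b^{L-1}\sum_{k=0}^{L-1}\binom{L}{k+1}(-\mathcal L)^{L-1-k}\,\Phi_k .$$

### 5.2 Three loops

Define

$$C=-\pi\cot\pi z,\qquad D=2z-1,\qquad Z(z)=\sum_{j=0}^\infty\frac{\psi(j+1+z)-\psi(j+2-z)}{j+z},$$

and expand $g=\sum\omega^kg_k$ and $f=\sum\omega^kf_k$. Inserting the integrals of the appendix into (15), we find

$$
\begin{aligned}
g_0={}&\frac z2,\qquad\quad g_1=-\frac{7z^2-7z+4}{4D}\,C-\frac{3z}{2}+\frac34+\frac1z,\\
g_2={}&\frac{8z^2-11z+8}{2D}\,C^2+\frac{29z^3-29z^2-20z+12}{4zD}\,C+\frac{z^2+2}{D}\,Z\\
&+\frac z2\big[\psi'(z)+3\zeta_2+9\big]-4\zeta_2-\frac54+\frac1{z^2},\\[1ex]
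f_0={}&z(1-z),\qquad\quad f_1=\frac{z(1-z)(2-7z)}{2D}\,C+z(3z-1),\\
f_2={}&z(1-z)\Big[\frac{8z-1}{D}\,C^2+\frac{29z-14}{2D}\,C+\frac{2(1+z)}{D}\,Z+\psi'(z)+3\zeta_2+9\Big]-z\Big(6C+\frac{17}{2}\Big).
\end{aligned}\tag{16}
$$

There is no pole at $z=1/2$, where $C$ and $Z$ both vanish.

The box integrands (9) and (10) have the form $\mathcal G\,\varphi(\eta)$, with $\varphi$ rational. For these,

$$\mathcal O[\mathcal G\varphi]=\mathcal G_0\Big\{\varphi-2\omega(C\varphi+\varphi')+\omega^2\big[(5C^2+\psi'(1+z)+7\zeta_2)\varphi+6C\varphi'+3\varphi''\big]+\dots\Big\}_{\eta=0}. \tag{17}$$

Equations (14), (16) and (17) give $\Phi_0$, $\Phi_1$ and $\Phi_2$ explicitly. Finally, put

$$\pi_K=6e^{\gamma\varepsilon}\Gamma(1+\varepsilon)B(2-\varepsilon,2-\varepsilon)\,(\mu^2/K)^\varepsilon .$$

The coefficient of $a^3N_l^2$ in the renormalized interference is then

$$
\boxed{\begin{aligned}
\frac{\mathcal A^{(3)}(m)}{\mathcal A_B(m)}={}&\frac{\mathcal A^{(3)}(0)}{\mathcal A_B(0)}+\frac49\Big\{\Phi_2-3\mathcal L\,\Phi_1+3\mathcal L^2\Phi_0\\
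&+\frac{e^{\gamma\varepsilon}}{\varepsilon^2}\Big(\frac{\mu^2}{m^2}\Big)^{\varepsilon}\Big[(3-3\pi_{Q^2}+\pi_{Q^2}^2)\,\delta_0-(3-\pi_{Q^2})\,\pi_{m^2}\,\delta_1+\pi_{m^2}^2\,\delta_2\Big]\Big\}+\mathcal O(\varepsilon).
\end{aligned}}\tag{18}
$$

The first term is the $n_f^2$ coefficient of the massless three-loop amplitude for two different flavors, at the invariants $s$, $-T$, $-U$. Reference [8] gives this amplitude in harmonic polylogarithms, as infrared poles and finite remainders in the 't Hooft–Veltman scheme. At our order all singular terms multiply the Born spin structure. The ratio in (18) is therefore the same in that scheme and in conventional dimensional regularization, through $\varepsilon^0$.

No further analytic continuation is needed. In the physical region $T,U>m^2$, and the phase of $Q^2$ produces a growth $e^{\pi|{\rm Im}\,z|}$. The Gamma functions in (9), (10) and $W$ decay like $e^{-3\pi|{\rm Im}\,z|}$, up to powers. The integrals thus converge exponentially for all $s\ge4m^2$.

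### 5.3 Checks

**The two-loop threshold.** Take $s=4m^2$, $T=U=2m^2$ and $\mu=m$, and put $l=\ln2$. Here $2(1+z)W(z+1)=(1+2z)W(z)$, which reduces most of the integrals to residues. The others are polylogarithms of $\pm1$ and $1/2$. The coefficients of $N_c$ in $\Phi_0$ and $\Phi_1$ are

$$
\begin{aligned}
\phi_0&=-2l^2+\tfrac43l-\tfrac13-\zeta_2+i\pi\big(2l-\tfrac53\big),\\
{\rm Re}\,\phi_1&=\tfrac43l^3+\tfrac23l^2+\tfrac76l+1+\tfrac{14}{3}\zeta_2-2\zeta_2l-\tfrac94\zeta_3 .
\end{aligned}
$$

With $\mathcal L=\frac53-2l+i\pi$, their contribution to $D_l$ of [4] is

$$\tfrac13{\rm Re}(\phi_1-2\mathcal L\phi_0)=-\tfrac{20}{9}l^3+\tfrac{38}{9}l^2-\tfrac{83}{54}l+6\zeta_2l-4\zeta_2-\tfrac34\zeta_3+\tfrac{19}{27}.$$

The other leading-color terms of (1) contain no power corrections apart from the Born factor. They can therefore be taken from the small-mass formula of [2], evaluated at the same point. We multiply that formula by the Born ratio $2(1-\varepsilon)/(1-2\varepsilon)$ and by the normalization factor $e^{-2\gamma\varepsilon}/\Gamma(1+\varepsilon)^2$. This reproduces the poles in [4] and gives the finite part

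$$-\tfrac43l^3-\tfrac{22}{9}l^2+\tfrac{31}{3}l-\tfrac43\zeta_2l+\tfrac{59}{18}\zeta_2-\tfrac{131}{36}\zeta_3-\tfrac{3937}{432}.$$

The sum of the two contributions is

$$-\tfrac{32}{9}l^3+\tfrac{16}{9}l^2+\tfrac{475}{54}l+\tfrac{14}{3}\zeta_2l-\tfrac{13}{18}\zeta_2-\tfrac{79}{18}\zeta_3-\tfrac{1211}{144},$$

which is the threshold value in [4]. The term of $D_l$ linear in the velocity comes from the boxes alone. At $\mu=m$ it also agrees with [4].

**The chromomagnetic moment at three loops.** For $\lambda\to\infty$, the mass dependence of $F_2$ must be that of the chromomagnetic matching coefficient. From (16), at $m^2=Q^2=\mu^2$, its derivative with respect to $\ln m^2$ is

$$N_c\bar a\,\operatorname*{Res}_{z=0}\,zWf=-N_c\bar a\big[1-\tfrac72\omega+(10+4\zeta_2)\omega^2\big]=-N_ca\big[1-\tfrac{31}{6}b+(\tfrac{220}{9}+4\zeta_2)b^2\big], \tag{19}$$

up to higher orders. The known anomalous dimension and matching coefficient [12, 17] are

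$$\gamma_{cm}=2N_ca\big(1-\tfrac{13}{6}b-\tfrac12b^2\big),\qquad C_{cm}(m)=1+aC_F\big(2-\tfrac{25}{3}b\big)+aN_c\big[2-(\tfrac{299}{36}+2\zeta_2)b\big].$$

Subtracting the abelian vertex, whose color factor is $C_F-N_c/2$, leaves $aN_c[3-(\frac{449}{36}+2\zeta_2)b]$. We differentiate this with respect to $\ln m^2$ and add $-\gamma_{cm}/2$. The result is (19).

**Charge conservation at three loops.** In the same limit, $V-F_2+\frac12N_c\,\delta Z$ must be independent of $m$. In units of $N_c\bar a$, Eqs. (2), (8) and (16) give the derivatives

$$
\begin{aligned}
\tfrac12N_c\,\delta Z:&\qquad \tfrac32-\tfrac94\omega+(\tfrac94+6\zeta_2)\omega^2,\\
V_{\rm coll}:&\qquad -2+2(1+\zeta_2)\omega-(4+8\zeta_2+4\zeta_3)\omega^2,\\
\operatorname*{Res}_{z=0}\,zWg:&\qquad -\tfrac12+(\tfrac{15}{4}-2\zeta_2)\omega-(\tfrac{33}{4}+2\zeta_2-4\zeta_3)\omega^2 .
\end{aligned}
$$

Their sum equals (19), as required.

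## 6. Conclusions and Outlook

We have obtained the complete three-loop $N_l^2$ correction to heavy-quark pair production in quark-antiquark annihilation, Eq. (18), with exact dependence on the mass and the scattering angle. Equations (1) and (13)–(15) give the mass dependence of the corresponding term at every loop order.

Beyond three loops the massless amplitude is still needed as input. Its angular dependence at this order comes only from the boxes of Section 3.4. What is missing is one mass- and angle-independent Laurent series in $\varepsilon$ per loop order, which we have not calculated.

We have not reduced the finite integrals to polylogarithms. The three-loop checks test the vertex. The boxes are tested at two loops, and their three-loop terms are higher derivatives of the same functions of $\eta_1$ and $\eta_2$.

The three-loop terms with fewer light-quark loops or with heavy-quark loops remain open, as does the gluon-fusion channel. The present result is a gauge-invariant part of the full amplitude, against which such calculations can be tested.

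## Appendix. Integrals over the Quark Triangle

Through three loops we need (12) to first order in $\eta_1$ and $\eta_2$. By symmetry it suffices to take $\eta_1=\eta$ and $\eta_2=0$. Up to $\mathcal O(\eta^2)$,

$$\frac{\Gamma(y_1)\Gamma(1+y_1)}{\Gamma(1+\eta+y_1)}=\Gamma(y_1-\eta)\Big(1-\frac{\eta}{y_1}\Big),\qquad \frac{\Gamma(y_3)\Gamma(1+y_3)}{\Gamma(1-\eta+y_3)}=\Gamma(y_3+\eta)\Big(1+\frac{\eta}{y_3}\Big).$$

**Terms without $\eta/y_1$.** The $y_1$ integral is given by Barnes' first lemma. With $y=y_3+\eta$, we are left with the moments

$$c_k^{(j)}=\int\! dy\,\frac{w(y)}{(y+k)^j},\qquad w(y)=\Gamma(-y)\Gamma(1+y)\,\frac{\Gamma(y-\nu)\,\Gamma(1+r-y)}{\Gamma(-\nu)\,\Gamma(1+r)} .$$

The pole at $y=0$ lies to the left of the contour. The parameters are $r=z-1+2\eta$, with $\nu=2z-2+2\eta$ for $I_X$ and $I_Y$, and $\nu=2z-1+2\eta$ for $I_A$.

We use $(y-r)w(y+1)=(y-\nu)w(y)$ and shift the contour across $y=1$. For $k\ge1$ this gives

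$$(k+\nu)\,c_k^{(j)}=(k+r)\,c_{k-1}^{(j)}+c_k^{(j-1)}-c_{k-1}^{(j-1)}-\frac{\nu}{k^j}.$$

Barnes' lemma gives $c_k^{(0)}=\nu/(1+r-\nu)$ and $\int dy\,w/(y-\nu-1)=1/(\nu-r)$. The Mellin–Parseval formula gives

$$c_0^{(1)}=\int_0^\infty\!\frac{d\xi}{\xi}\,\frac{(1+\xi)^\nu-1}{(1+\xi)^{1+r}}=\psi(1+r)-\psi(1+r-\nu),\qquad c_0^{(2)}=\sum_{j\ge1}\frac{\psi(j+r)-\psi(j+r-\nu)}{j+r}.$$

At $\eta=0$, the last sum is $Z-\psi'(z)$ for the first value of $\nu$, and $Z-\psi'(z)+C/D$ for the second.

**The term with $\eta/y_1$.** Its coefficient is needed only at $\eta=0$. It leads to $\tilde c_k=\int dy\,\tilde w(y)/(y+k)$, where

$$\tilde w(y)=\frac{\Gamma(1+y)\Gamma(1+r-y)}{\Gamma(1+r)}\int_0^\infty\!\frac{d\xi}{\xi^{1+y}}\,(1+\xi)^r\int_\xi^\infty\!\frac{d\xi'}{\xi'}\,(1+\xi')^{\nu-r}$$

is defined by analytic continuation. Integration by parts in $\xi$ gives

$$\tilde w(y-1)-\tilde w(y)=-\frac{(1+\nu)\,w(y)}{y\,(y-\nu-1)} .$$

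Near the origin $\tilde w=y^{-2}-\chi/y+\dots$, with $\chi=\psi(1+r)-\psi(r-\nu)$. Hence

$$\tilde c_k-\tilde c_{k-1}=-\frac{\chi}{k}-\frac1{k^2}-(1+\nu)\int\! dy\,\frac{w(y)}{y\,(y+k-1)(y-\nu-1)} .$$

For $k=0$, the Mellin–Parseval formula and one integration by parts leave derivatives of Beta functions:

$$\tilde c_0=\tfrac12\chi^2+\zeta_2+\tfrac12\psi'(1+r)-\tfrac12\psi'(r-\nu).$$

For the first value of $\nu$ we obtain

$$\tilde c_0=\psi'(z)-2\zeta_2,\qquad \tilde c_2-\tilde c_1=\frac{3z-2}{4z},$$

and for the second

$$\tilde c_1=Z-2\zeta_2+\Big(\frac1D-1-\frac1{2z}\Big)C-1+\frac1z-\frac1{2z^2}.$$

**Assembly.** In $I_A$, the factor $v_1$ turns the first ratio of Gamma functions above into $\Gamma(1+y_1-\eta)+\eta\,\Gamma(y_1)$. The term $\eta y_2/y_1$ is rewritten with $y_2=-y_1-y_3$. Collecting all terms to first order in $\eta$,

$$
\begin{aligned}
\frac{I_X}{z\mathcal G_0}={}&(1+2\eta C)\!\int\! dy\,w\,\frac{(1+\eta/y)\,[1+\frac12(y-\eta)^2]}{y\,(1-2\eta+y)(2-2\eta+y)}-\frac\eta2\big[\tilde c_0+3(\tilde c_2-\tilde c_1)\big],\\
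\frac{I_Y}{z\mathcal G_0}={}&-(1+2\eta C)\!\int\! dy\,w\,\frac{(1+\eta/y)(1-\eta+y)}{y\,(1-2\eta+y)}+\eta\,\tilde c_0,\\
\frac{I_A}{\mathcal G_0}={}&\frac{1+2\eta C}{(z+2\eta)\,\nu}\int\! dy\,w\,\frac{(1+\eta/y)\,[2z(z-1)+2\eta D-\frac12z(z+2\eta)(1-y)]}{1-2\eta+y}\\
&-\eta\Big[\tilde c_1+2\big(c_0^{(1)}-c_1^{(1)}\big)+\frac{z}{2D}\,c_1^{(1)}\Big].
\end{aligned}
$$

Partial fractions and the recurrences then yield

$$
\begin{aligned}
\frac{I_X}{z\mathcal G_0}={}&(1+2\eta C)\Big[\frac{1+z}{4D}\,C+\frac{3-z}{4z(z-1)}\Big]+\eta\Big[\frac{2-z}{2D}\,Z+\zeta_2+\frac{7(z-1)}{8D}\,C+\frac{3z-5}{8z}\Big],\\
\frac{I_Y}{z\mathcal G_0}={}&-(1+2\eta C)\Big[C+\frac1{z-1}\Big]-\eta\Big[Z+2\zeta_2+\frac{z-1}{D}\,C+1\Big],\\
\frac{I_A}{\mathcal G_0}={}&(1+2\eta C)\Big[\frac{z-2}{2D}\,C+\frac{2-3z+2z^2}{2z(1-z)}\Big]\\
&+\eta\Big[-\frac{1+z}{D}\,Z+2\zeta_2+\frac{5z^2-4z+2}{4zD}\,C-\frac74+\frac1z-\frac1{2z^2}\Big].
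\end{aligned}
$$

On these functions $\mathcal O$ acts as $1-2\omega\,\partial_\eta+\dots$. For the tree-vertex terms of (15) we use $H_3=z\mathcal G/[(1-\eta)(2-\eta)]$ at $\eta_i=0$, together with

$$\frac{\partial_{\eta_1}H_3}{H_3}=C+\frac32,\qquad \frac{(\partial_{\eta_1}^2+\partial_{\eta_1}\partial_{\eta_2}+\partial_{\eta_2}^2)H_3}{H_3}=5C^2+9C+\frac{21}{2}+\psi'(z)+7\zeta_2$$

at that point, and $H_2=(2-\eta)H_3$. This gives (16).

## References

1. M. Czakon, P. Fiedler and A. Mitov, arXiv:1303.6254.
2. M. Czakon, A. Mitov and S. Moch, arXiv:0705.1975.
3. M. Czakon, arXiv:0803.1400.
4. R. Bonciani, A. Ferroglia, T. Gehrmann, D. Maître and C. Studerus, arXiv:0806.2301.
5. R. Bonciani, A. Ferroglia, T. Gehrmann and C. Studerus, arXiv:0906.3671.
6. M. K. Mandal, P. Mastrolia, J. Ronca and W. J. Torres Bobadilla, arXiv:2204.03466.
7. F. Buccioni, C. Nega, B. Sauer, L. Tancredi and F. J. Wagner, arXiv:2610.32543.
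8. F. Caola, A. Chakraborty, G. Gambuti, A. von Manteuffel and L. Tancredi, arXiv:2108.00055.
9. M. Fael, F. Lange, K. Schönwald and M. Steinhauser, arXiv:2202.05276; J. Blümlein, A. De Freitas, P. Marquard, J. Obrovsky and C. Schneider, arXiv:2609.22034.
10. *Three-loop planar Feynman integrals for $ee\to\mu\mu$ and $e\mu\to e\mu$ with one massive internal line*, arXiv:2612.10492.
11. A. Grozin, arXiv:1704.07968.
12. A. G. Grozin and M. Neubert, hep-ph/9707318.
13. A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. 95 (1984) 277.
14. D. Binosi and J. Papavassiliou, arXiv:0909.2536.
15. A. Mitov and S. Moch, hep-ph/0612149.
16. A. I. Davydychev, P. Osland and O. V. Tarasov, hep-ph/9605348; N. Ahmadiniaz and C. Schubert, arXiv:1210.2331.
17. A. G. Grozin, P. Marquard, J. H. Piclum and M. Steinhauser, arXiv:0707.1388, Eqs. (13) and (14).
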